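\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newcommand\reals{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\Prob{\mathbb{P}}
\newcommand\rmd{\mathrm{d}}
\newcommand\TV{d_{\mathrm{TV}}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{aspt}[thm]{Assumption}

\begin{document}
\title{A Short Proof of the Tail Classification\\ for Stochastically Damped Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A linear equation whose damping is driven by a hidden diffusion is a basic model of intermittency. Majda and Tong showed that its equilibrium tail is polynomial, exponential, intermediate or Gaussian, according to the sign and the zeros of the damping. Their proof uses product Lyapunov functions and a hierarchy of carr\'e du champ inequalities. We give a shorter proof that uses neither. Given the hidden path the observable is Gaussian, so only its random variance has to be estimated. One inequality, for the probability that the hidden process stays in a ball, gives the lower bounds in all four cases. One martingale estimate gives the nontrivial upper bounds. Both are proved here. The argument also gives the multidimensional theorems, with the same explicit range of finite moments and without a dissipation hypothesis.
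\end{abstract}

\section{Introduction}
Turbulent and geophysical signals often alternate between long quiet periods and short large bursts. The bursts are too rare to be sampled reliably, so it is valuable to read their statistics from the coefficients of a model. A standard model lets an unresolved process $u_t\in\reals^{d_u}$ set the damping of an observable $X_t\in\reals^{d_X}$:
\begin{equation}\label{sys}
\begin{gathered}
\rmd X_t=-b(u_t)X_t\,\rmd t+\sigma\,\rmd W_t,\\
\rmd u_t=h(u_t)\,\rmd t+\rmd B_t .
\end{gathered}
\end{equation}
The Wiener processes $W$ and $B$ are independent, $\sigma\ge0$ is a constant, and $u_t$ has equilibrium law $\pi$. A burst develops while $u_t$ lingers in a region where $b$ is small or negative.

Majda and Tong \cite{MT} classified the tails that \eqref{sys} can produce. They treat the different bounds by different constructions. For polynomial tails they multiply a regularized power of $\|x\|$ by two weights in $u$, one explicit and one obtained from a Poisson equation. Exponential upper bounds need a further Lyapunov function and a comparison principle. Exponential lower bounds come from systems of $m$ coupled differential inequalities, solved recursively, with $m\to\infty$. The equilibrium comes from a Harris type theorem. We know of no other proof of their classification.

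The purpose of this paper is to replace these constructions by two short estimates on the hidden process alone, Lemmas \ref{lem:trap} and \ref{lem:decay}.

\subsection{The classification in a simplified setting}
The main result is easiest to state for a scalar observable and an Ornstein--Uhlenbeck (OU) hidden process,
\begin{equation}\label{ou}
\rmd X_t=-b(u_t)X_t\,\rmd t+\rmd W_t,\qquad \rmd u_t=-\gamma u_t\,\rmd t+\rmd B_t,
\end{equation}
where $\gamma>0$ and $\pi=\mathcal N(0,\frac1{2\gamma})$. Write $\langle\pi,b\rangle=\int b\,\rmd\pi$. The following is \cite[Theorem 1.1]{MT}, with the meaning of each tail type spelled out.

\begin{thm}\label{thm:main}
Let $b$ be Lipschitz with $\langle\pi,b\rangle>0$. Then \eqref{ou} has exactly one equilibrium law. If $(X,u)$ has this law, the tail of $|X|$ is as follows.
\begin{enumerate}[i)]
\item \emph{Polynomial}, if $b$ takes a negative value: for some $p_0\in(0,\infty)$, the moment $\E|X|^p$ is finite when $0<p<p_0$ and infinite when $p>p_0$.
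\item \emph{Exponential}, if $b\ge0$ and $b$ vanishes on an interval: as $p\to\infty$,
\[\log\E|X|^{2p}=2p\log p+O(p).\]
\item \emph{Between exponential and Gaussian}, if $b\ge0$ and $b$ has a zero:
\[\tfrac43\,p\log p-O(p)\le\log\E|X|^{2p}\le2p\log p+O(p).\]
\item \emph{Gaussian}, if $b$ is bounded away from zero: $\log\E|X|^{2p}=p\log p+O(p)$.
\end{enumerate}
\end{thm}

We work with \eqref{sys} from the start. Theorems \ref{thm:poly}, \ref{thm:exp} and \ref{thm:gauss} below recover the conclusions about the observable in the general statements \cite[Theorems 2.3, 3.1 and 4.1]{MT}, including geometric ergodicity. Theorem \ref{thm:main} is read off from them in \ref{app:main}.

\subsection{Moment growth and earlier work}
As in \cite{MT}, tail types are defined by the growth of moments. The corresponding bounds on $\Prob(|X|>x)$ take a few more lines and are also given in \ref{app:main}.

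When the hidden process is a finite Markov chain, de Saporta and Yao \cite{SY} found the power law, and Bardet, Gu\'erin and Malrieu \cite{BGM} separated the polynomial, exponential and Gaussian regimes. Alsmeyer and Behme \cite{AB} recently obtained power laws for finite state models with jumps. For continuous correlated excitation, Mohamad and Sapsis \cite{MS} derived analytical approximations of the density by treating the unstable episodes separately.

Our strategy is closest to \cite{BGM}. There the equation is solved explicitly, and lower bounds are obtained by holding the chain in one state. A related mechanism governs perpetuities with thin tails \cite{GG}. We hold a diffusion in a ball instead, and let the radius and the holding time depend on the order of the moment.

The individual tools are known. The Gaussian representation \eqref{mix} appears in \cite{BGM} and in two proofs of \cite{MT}. Lemma \ref{lem:trap} is an elementary tube estimate; see \cite{BFM} for general ones. Its barrier function is of the kind familiar from Krylov--Safonov theory \cite{KS}. Lemma \ref{lem:decay} uses the martingale by which Pepin \cite{Pep} proves concentration of time averages. This martingale is a finite horizon counterpart of the Poisson equation in \cite{MT}. Monmarch\'e \cite{Mon} uses both concentration and confinement near a point to study $L^p$ Lyapunov exponents of diffusions. Our contribution is to show that these tools suffice for the entire classification.

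\subsection{Arrangement and preliminaries}
Sections \ref{sec:poly}, \ref{sec:exp} and \ref{sec:gauss} treat unstable, nonnegative and strictly positive dampings. Section \ref{sec:matrix} extends the moment bounds to matrix dampings. The appendix deduces Theorem \ref{thm:main}, and then proves two refinements that Theorem \ref{thm:main} does not need.

Throughout, $b$ and $h$ are measurable and locally bounded. The equation for $u_t$ has a unique global strong solution, and it is ergodic: its law converges weakly to $\pi$ from every initial law. We write $P^u_t$ for the law of $u_t$ started at $u$, and $P_tf(u)=\E^uf(u_t)$. The initial state is independent of $(W,B)$, and $X_0$ has moments of all orders. Either $u_0\sim\pi$, or $\E e^{a\|u_0\|}<\infty$ for all $a$. In particular every deterministic initial state is allowed. Constants $c,C>0$ may change from line to line and never depend on time.

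Define the damping factor and the accumulated variance
\[
A_{s,t}=\exp\Big(-\int_s^tb(u_r)\,\rmd r\Big),\qquad V_t=\int_0^tA_{s,t}^2\,\rmd s .
\]
Given $X_0$ and the path of $u$, the solution $X_t=A_{0,t}X_0+\sigma\int_0^tA_{s,t}\,\rmd W_s$ is Gaussian. So, for any initial law,
\begin{equation}\label{mix}
(X_t,u_t)\overset{\text{law}}{=}\big(A_{0,t}X_0+\sigma\sqrt{V_t}\,Z,\ u_t\big),
\end{equation}
where $Z\sim\mathcal N(0,I)$ is independent of $X_0$ and $u$. Since $Z$ is symmetric and $\max_\pm\|x\pm y\|\ge\|y\|$, for every $p>0$ we have
\begin{equation}\label{sandwich}
\tfrac12\,\E\|\sigma Z\|^p\;\E V_t^{p/2}\ \le\ \E\|X_t\|^p\ \le\ 2^p\,\E\|A_{0,t}X_0\|^p+2^p\,\E\|\sigma Z\|^p\;\E V_t^{p/2}.
\end{equation}
Moreover $\E\|Z\|^{2p}=2^p\,\Gamma(p+\frac{d_X}2)/\Gamma(\frac{d_X}2)$, so Stirling's formula gives
\begin{equation}\label{gaussmom}
\log\E\|Z\|^{2p}=p\log p+O(p).
\end{equation}
The task is therefore to estimate the moments of $V_t$.

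\section{Polynomial tails from dampings with negative values}\label{sec:poly}
The lower bounds only use the behavior of $b$ near one point. For upper bounds the damping must be positive on average, and the hidden process must forget its initial state.

\begin{aspt}\label{aspt}
The process $u_t$ is asymptotically contractive: $\pi$ and the laws $P^u_t$ have finite first moments, and for some $C_\gamma,\gamma>0$ the Wasserstein-1 distance satisfies
\[
\mathcal W_1(P_t^u,P_t^v)\le C_\gamma e^{-\gamma t}\|u-v\|\qquad\text{for all }u,v,t.
\]
Furthermore $b\ge f$ for a Lipschitz function $f$ with $\mu:=\langle\pi,f\rangle>0$.
\end{aspt}

Under this assumption we set
\[
\ell=C_\gamma\gamma^{-1}\|f\|_{Lip},\qquad \rho(q)=q\mu-\tfrac12q^2\ell^2 .
\]
Note that $\rho(q)>0$ for all small $q>0$.

\begin{thm}\label{thm:poly}
The following hold for \eqref{sys}.
\begin{enumerate}[1)]
\item If $\sigma>0$, and $b$ is continuous at a point $u_*$ with $b(u_*)<0$, then $\lim_{t\to\infty}\E\|X_t\|^p=\infty$ for all large $p$.
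\item Under Assumption \ref{aspt}, $\sup_t\E\|X_t\|^p<\infty$ for every $p$ with $\rho(p)>0$.
\item Under Assumption \ref{aspt}, $(X_t,u_t)$ has a unique equilibrium law $\nu$.
\item Under Assumption \ref{aspt} and with $\sigma>0$, the law of $(X_t,u_t)$ converges to $\nu$ in total variation. If $h$ also has at most polynomial growth, the process is geometrically ergodic: from each initial state $(x,u)$ the distance is at most $C(x,u)e^{-ct}$, with $c$ independent of $(x,u)$.
\end{enumerate}
\end{thm}

With $f=b$, the range of $p$ in 2) is exactly that of \cite[Theorem 2.3]{MT}. Parts 1)--3) are proved in the next three subsections, and part 4) in \ref{app:tv}.

\subsection{Lower bound: trapping the hidden process}
Staying in a ball of radius $\epsilon$ for a time $T$ costs at most a multiple of $T/\epsilon^2$ in logarithmic probability.

\begin{lem}\label{lem:trap}
For each $u_*$ there is a constant $K$ such that, for all $0<\epsilon\le1$, $T\ge1$ and $t\ge T+1$,
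\begin{equation}\label{trap}
\Prob\big(\|u_s-u_*\|<\epsilon\text{ for all }s\in[t-T,t]\big)\ge\tfrac12e^{-KT/\epsilon^2}.
\end{equation}
Consequently, if $b(u)\le\beta$ whenever $\|u-u_*\|<\epsilon$, then for all $p>0$
\begin{equation}\label{low}
\E V_t^p\ge\tfrac12e^{-KT/\epsilon^2}\Big(\int_0^Te^{-2\beta r}\,\rmd r\Big)^p .
\end{equation}
\end{lem}

\begin{proof}
By ergodicity the laws of $u_s$ are tight. Choose $R$ with $\Prob(\|u_s-u_*\|\le R)\ge\frac12$ for all $s$.

First start the process at a point $u$ with $\|u-u_*\|\le R$. Let $\phi_r=u_*+(1-r)^+(u-u_*)$, a path that reaches $u_*$ at time $1$ and stays there. Put
\[
y_r=u_r-\phi_r,\qquad z_r=1-\|y_r\|^2/\epsilon^2,\qquad\tau=\inf\{r:z_r=0\}.
\]
Before $\tau$ we have $\rmd y_r=a_r\,\rmd r+\rmd B_r$, where $\|a_r\|\le N:=R+\sup_{\|v-u_*\|\le R+1}\|h(v)\|$. Let $k=1+\frac12d_u+N$. By It\^o's formula, the drift of $z_r^2$ before $\tau$ is
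\[
\frac{4(1-z_r)-\big(2d_u+4\langle y_r,a_r\rangle\big)z_r}{\epsilon^2}\ \ge\ \frac{4-4kz_r}{\epsilon^2}\ \ge\ -\frac{k^2}{\epsilon^2}z_r^2 ,
\]
where the last step is $(2-kz_r)^2\ge0$. Hence $e^{k^2r/\epsilon^2}z_r^2$, stopped at $\tau$, is a submartingale. It starts from $1$ and vanishes at $\tau$, and $z^2_r\le1$ before $\tau$. Therefore
\[
\Prob^u(\tau>T+1)\ge e^{-k^2(T+1)/\epsilon^2}.
\]
The Markov property at time $t-T-1$ now gives \eqref{trap} with $K=2k^2$. On the event in \eqref{trap}, $A_{t-r,t}\ge e^{-\beta r}$ for $0\le r\le T$, and \eqref{low} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}, 1)]
Choose $\epsilon$ so small that \eqref{low} applies with some $\beta<0$, and take $T=t-1$. Then
\[
\E V_t^{p/2}\ge\tfrac12\exp\big(p|\beta|(T-1)-KT/\epsilon^2\big).
\]
This tends to infinity if $p>K/(|\beta|\epsilon^2)$. Apply \eqref{sandwich}.
\end{proof}

\subsection{Upper bound: a martingale for the accumulated damping}

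\begin{lem}\label{lem:decay}
Under Assumption \ref{aspt}, for every $q>0$ there is a constant $C_q$ such that
\[
\E A_{s,t}^q\le C_q\,e^{-\rho(q)(t-s)}\qquad\text{for all }0\le s\le t .
\]
\end{lem}

\begin{proof}
Let $w(u)=\int\|u-v\|\,\pi(\rmd v)$. Contractivity gives the first inequality below, and averaging it over $v\sim\pi$ gives the second:
\begin{equation}\label{semigroup}
|P_af(u)-P_af(v)|\le\gamma\ell e^{-\gamma a}\|u-v\|,\qquad|P_af(u)-\mu|\le\gamma\ell e^{-\gamma a}w(u).
\end{equation}
Suppose first that $u_0=u$ is deterministic. Let $F=\int_s^tf(u_a)\,\rmd a$, and let $M_r=\E(F\mid\mathcal F_r)$, $0\le r\le t$, in the filtration of $B$. By the Markov property,
\[
M_r=\int_s^{s\vee r}f(u_a)\,\rmd a+g(r,u_r),\qquad g(r,v)=\int_{(s-r)^+}^{t-r}P_af(v)\,\rmd a .
\]
By \eqref{semigroup}, $M_0\ge\mu(t-s)-\ell e^{-\gamma s}w(u)$, and $g(r,\cdot)$ is Lipschitz with constant $L_r=\ell e^{-\gamma(s-r)^+}$. Also $g$ is Lipschitz in $r$, locally uniformly in $v$. So $M$ is continuous, and for a finite random constant $\Xi$,
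\begin{equation}\label{incr}
|M_{r+\delta}-M_r|\le L_r\|B_{r+\delta}-B_r\|+\Xi\delta,\qquad0\le r\le r+\delta\le t.
\end{equation}
This bounds the quadratic variation:
\begin{equation}\label{qv}
\langle M\rangle_t\le\int_0^tL_r^2\,\rmd r\le\ell^2\Big(t-s+\frac1{2\gamma}\Big).
\end{equation}
Indeed, for $d_u=1$ we sum the squares of \eqref{incr} over partitions with vanishing mesh. For $d_u>1$ the same summation gives an extra factor $d_u$. That factor would only change the value of $\ell$, and it is removed in \ref{app:dim}.

The positive local martingale $\exp(-q(M_r-M_0)-\frac12q^2\langle M\rangle_r)$ has mean at most $1$. Since $A_{s,t}\le e^{-F}$ and $F=M_t$, we obtain
\begin{equation}\label{point}
\E^uA_{s,t}^q\le\exp\Big(q\ell e^{-\gamma s}w(u)+\frac{q^2\ell^2}{4\gamma}-\rho(q)(t-s)\Big).
\end{equation}
If $u_0$ has all exponential moments, integrate \eqref{point} using $w(u)\le\|u\|+w(0)$. This covers the stationary OU process. For a general stationary process, and any $n,r,s>0$,
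\[
\E\,(n\wedge A_{0,r}^q)\le\int\big(n\wedge\E^uA_{s,s+r}^q\big)\,\pi(\rmd u).
\]
Insert \eqref{point}, and let $s\to\infty$ and then $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}, 2)]
Choose $q>p$ with $\rho(q)>0$. Cutting $[0,t]$ into unit intervals from the right gives
\[
V_t=\sum_{0\le n<t}A_{t-n,t}^2\,U_n,\qquad U_n=\int_{(t-n-1)^+}^{t-n}A_{s,t-n}^2\,\rmd s .
\]
By Jensen's inequality and Lemma \ref{lem:decay}, each positive moment of $U_n$ is bounded uniformly in $n$ and $t$. H\"older's inequality then gives
\[
\E\big(A_{t-n,t}^2U_n\big)^{p/2}\le C\big(\E A_{t-n,t}^q\big)^{p/q}\le Ce^{-cn},
\]
and in the same way $\E\|A_{0,t}X_0\|^p\le Ce^{-ct}$. Sum over $n$, using subadditivity of $x^{p/2}$ if $p\le2$ and Minkowski's inequality if $p>2$. We get $\sup_t\E V_t^{p/2}<\infty$, and \eqref{sandwich} finishes the proof.
\end{proof}

\subsection{The equilibrium}
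We start the equation in the infinite past, as is customary for random affine recursions \cite{Bra}.

\begin{proof}[Proof of Theorem \ref{thm:poly}, 3)]
Let $(u_t)_{t\in\reals}$ be stationary. Then $(V_t,u_t)$ has the law of $(\int_{-t}^0A_{s,0}^2\,\rmd s,\,u_0)$. This integral increases to $V_\infty=\int_{-\infty}^0A_{s,0}^2\,\rmd s$, which is a.s.\ finite by the moment bound just proved. With an independent two-sided $W$, the process $\sigma\int_{-\infty}^tA_{s,t}\,\rmd W_s$ is therefore well defined, and together with $u_t$ it is a stationary solution of \eqref{sys}. So the law $\nu$ of $(\sigma\sqrt{V_\infty}Z,u_0)$ is an equilibrium.

Now start \eqref{sys} from any equilibrium. Its second marginal must be $\pi$, so $A_{0,t}\to0$ in probability by Lemma \ref{lem:decay}. By \eqref{mix}, the law of $(X_t,u_t)$ converges weakly to $\nu$. This law does not depend on $t$, so it equals $\nu$.
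\end{proof}

Monotone convergence also shows that, for every $p>0$,
\begin{equation}\label{eqmom}
\int\|x\|^p\,\rmd\nu=\lim_{t\to\infty}\E\|X_t\|^p\in[0,\infty]\qquad\text{when }X_0=0,\ u_0\sim\pi.
\end{equation}

\section{Exponential and intermediate tails from nonnegative dampings}\label{sec:exp}
When $b\ge0$ all moments are finite, and the same two lemmas control their growth.

\begin{thm}\label{thm:exp}
Let $\sigma>0$ and $b\ge0$, and let Assumption \ref{aspt} hold. Then $m_p=\lim_{t\to\infty}\E\|X_t\|^{2p}$ exists and is finite for all $p>0$. As $p\to\infty$:
\begin{enumerate}[1)]
\item $\log m_p\le2p\log p+O(p)$.
\item If $b$ vanishes on a ball, then $\log m_p=2p\log p+O(p)$.
\item If $b(u)\le D\|u-u_*\|^\kappa$ near a point $u_*$, for some $D,\kappa>0$, then
\[
\log m_p\ge\Big(2-\frac2{\kappa+2}\Big)p\log p-O(p).
\]
\end{enumerate}
The lower bounds hold for $\liminf_t\E\|X_t\|^{2p}$ even without Assumption \ref{aspt}.
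\end{thm}

The function $f$ plays the role of the Lipschitz minorant in \cite[Theorem 3.1]{MT}. Positivity of its mean is implicit there, and cannot simply be dropped, as $b\equiv0$ shows. If $b\ge0$ is continuous and not identically zero, a small bump function serves as $f$, because $\pi$ has full support by \eqref{trap}. For $\kappa=2^{m+1}-2$, part 3) gives the exponent $2-2^{-m}$ of \cite[Proposition 3.5 and Lemma 3.6]{MT}.

\subsection{Upper bound}
Fix $q\in(0,2]$ with $\rho(q)>0$. Since $A_{s,t}\le1$, for $p\ge1$ we have
\[
V_t^p=p\int_0^t\Big(\int_s^tA_{r,t}^2\,\rmd r\Big)^{p-1}A_{s,t}^2\,\rmd s\le p\int_0^t(t-s)^{p-1}A_{s,t}^q\,\rmd s .
\]
Lemma \ref{lem:decay} gives
\[
\E V_t^p\le C_q\,\Gamma(p+1)\,\rho(q)^{-p}.
\]
Also $\E\|A_{0,t}X_0\|^{2p}\le(\E A_{0,t}^q)^{1/2}(\E\|X_0\|^{4p})^{1/2}\to0$. By \eqref{sandwich} and \eqref{gaussmom}, part 1) holds for the upper limit in $t$.

When $X_0=0$ and $u_0\sim\pi$, the limit exists by \eqref{eqmom}. For other initial laws it exists by Theorem \ref{thm:poly}, 4), since the bounds on higher moments give uniform integrability.

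\subsection{Lower bound}
We only have to choose the parameters in \eqref{low}. If $b$ vanishes on a ball of radius $\epsilon\le1$, take $\beta=0$ and $T=p$. For large $t$ this gives
\[
\E V_t^p\ge\tfrac12e^{-Kp/\epsilon^2}\,p^p .
\]
In part 3) take $\epsilon=p^{-1/(\kappa+2)}$, $T=\epsilon^{-\kappa}$ and $\beta=D\epsilon^\kappa$, with $p$ large. Then $T/\epsilon^2=p$ and $\beta T=D$, so for large $t$
\[
\E V_t^p\ge\tfrac12e^{-Kp}\big(e^{-2D}T\big)^p=\tfrac12e^{-(K+2D)p}\,p^{\kappa p/(\kappa+2)} .
\]
Combining these with \eqref{sandwich} and \eqref{gaussmom} completes the proof of Theorem \ref{thm:exp}.\qed

\subsection{Example: a linear zero}
The constant $\frac43$ in Theorem \ref{thm:main} cannot be raised. This fact is not used elsewhere. Take $b(u)=|u|$ in \eqref{ou}. Let $\mathcal L$ be the OU generator, and let $\lambda(q)>0$ be the lowest eigenvalue of $-\mathcal L+q|u|$ on $L^2(\pi)$, for $q>0$. This operator is unitarily equivalent to $-\frac12\partial_u^2+\frac12\gamma^2u^2-\frac12\gamma+q|u|$ on $L^2(\rmd u)$. Dropping the quadratic term and rescaling $u$ gives $\lambda(q)\ge cq^{2/3}-\frac12\gamma$. Hence $\lambda(2j)\ge cj^{2/3}$ for all integers $j\ge1$.

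For integer $p$, write $V_\infty^p$ as $p!$ times an integral over ordered times. On the $p$ gaps between these times and $0$, the damping is counted $2,4,\dots,2p$ times. The Feynman--Kac semigroup with potential $2j|u|$ has norm $e^{-\lambda(2j)r}$ on $L^2(\pi)$ at time $r$. Integrating over the gap lengths gives
\[
\E V_\infty^p\le p!\prod_{j=1}^p\lambda(2j)^{-1}\le C^p(p!)^{1/3}.
\]
Together with the lower bound, $\log\E|X|^{2p}=\frac43p\log p+O(p)$.

\section{Gaussian tails from strictly positive dampings}\label{sec:gauss}
Here the variance has a deterministic upper bound, as in \cite{BGM}.

\begin{thm}\label{thm:gauss}
Let $\sigma>0$ and $b\ge b_0>0$. Then the upper and lower limits of $\log\E\|X_t\|^{2p}$ as $t\to\infty$ are both $p\log p+O(p)$. If $\E e^{a\|X_0\|^2}<\infty$ for some $a>0$, then also
\[
\limsup_{t\to\infty}\E e^{\alpha\|X_t\|^2}<\infty\qquad\text{whenever }\alpha\sigma^2<b_0 .
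\]
\end{thm}

\begin{proof}
We have $A_{0,t}\le e^{-b_0t}$ and $V_t\le1/(2b_0)$. By \eqref{mix}, $\|X_t\|$ is stochastically dominated by $e^{-b_0t}\|X_0\|+\sigma\|Z\|/\sqrt{2b_0}$. Both upper bounds follow, since $Z$ is independent of $X_0$ and $\E e^{\theta\|Z\|^2}<\infty$ for $\theta<\frac12$. For the lower bound take $\epsilon=T=1$ in \eqref{low}, with $\beta$ the supremum of $b$ on a unit ball. Then $\E V_t^p\ge\frac12e^{-K-2\beta p}$, and \eqref{sandwich} and \eqref{gaussmom} apply.
\end{proof}

\section{Matrix-valued dampings}\label{sec:matrix}
Consider $\rmd X_t=-G(u_t)X_t\,\rmd t+\Sigma\,\rmd W_t$, with a locally bounded matrix function $G$ and a constant matrix $\Sigma\ne0$. Suppose that two locally bounded scalar dampings satisfy
\[
b_1(u)\|x\|^2\le\langle G(u)x,x\rangle\le b_2(u)\|x\|^2 .
\]
The surrogate dampings of \cite[Section 5]{MT} are an example. Define $A^{(i)}$ and $V^{(i)}$ from $b_i$, and let $\Phi_{s,t}$ be the propagator of $\dot x=-G(u_t)x$. Differentiating $\|\Phi_{s,t}x\|^2$ in $t$ gives
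\[
A_{s,t}^{(2)}\|x\|\le\|\Phi_{s,t}x\|\le A_{s,t}^{(1)}\|x\| .
\]
So the conditional covariance $S_t$ of $X_t$ has trace between $\mathrm{tr}(\Sigma\Sigma^T)V_t^{(2)}$ and $\mathrm{tr}(\Sigma\Sigma^T)V_t^{(1)}$. In an eigenbasis of $S_t$, with the largest eigenvalue first,
\[
d_X^{-1}\,\mathrm{tr}(S_t)\,Z_1^2\le\|S_t^{1/2}Z\|^2\le\mathrm{tr}(S_t)\,\|Z\|^2 .
\]
Thus \eqref{sandwich} holds, up to factors $e^{O(p)}$, with $b_2$ on the left and $b_1$ on the right. Each upper bound on moments above remains true if $b_1$ meets its hypotheses. Each lower bound remains true if $b_2$ does.

\section{Conclusion}
The four tail types come from one comparison. Holding the hidden process in a ball of radius $\epsilon$ for a time $T$ has probability at least $\frac12e^{-KT/\epsilon^2}$. During that time the variance grows exponentially if the damping is negative, grows linearly if it is zero, and saturates if it is positive. At an isolated zero the ball must shrink as $T$ grows, which produces the intermediate exponents. In the other direction, Lemma \ref{lem:decay} shows that long periods of weak damping are exponentially rare.

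\appendix
\section{Appendix}
\subsection{Verification of the simplified setting}\label{app:main}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Two OU paths driven by the same noise and started at $u$ and $v$ differ by $e^{-\gamma t}(u-v)$. So Assumption \ref{aspt} holds with $C_\gamma=1$ and $f=b$. Theorem \ref{thm:poly}, 3) gives the unique equilibrium, and \eqref{eqmom} identifies its moments with long time limits.

In case i), small moments are finite and large ones are infinite by Theorem \ref{thm:poly}, 1) and 2). Let $p_0$ be the supremum of the orders of the finite moments. Case ii) is Theorem \ref{thm:exp}, 2). In case iii), $b(u)\le\|b\|_{Lip}|u-u_*|$ for a zero $u_*$, so Theorem \ref{thm:exp}, 1) and 3) apply with $\kappa=1$. In case iv), continuity and $\langle\pi,b\rangle>0$ force $\inf b>0$, so Theorem \ref{thm:gauss} applies.
\end{proof}

The same estimates bound the tail probabilities. For large $x$, the probability $\Prob(|X|>x)$ lies in
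\[
\text{i) }[x^{-C},x^{-c}],\qquad\text{ii) }[e^{-Cx},e^{-cx}],\qquad\text{iii) }[e^{-Cx^{3/2}},e^{-cx}],\qquad\text{iv) }[e^{-Cx^2},e^{-cx^2}].
\]
The upper bounds are Markov's inequality, with a moment of fixed order in i), of order $cx$ in ii) and iii), and of order $cx^2$ in iv). For the lower bounds, \eqref{trap} and $X\overset{\text{law}}{=}\sqrt{V_\infty}Z$ give
\[
\Prob(|X|>x)\ge\tfrac12e^{-KT/\epsilon^2}\;\Prob\Big(Z^2\int_0^Te^{-2\beta r}\,\rmd r>x^2\Big).
\]
Keep $\epsilon$ fixed and take $T=1+|\beta|^{-1}\log x$ in i), $T=x$ in ii), and $T=1$ in iv). In iii) take $T=1/\epsilon=\sqrt x$ and $\beta=\|b\|_{Lip}\,\epsilon$.

\subsection{The quadratic variation in several dimensions}\label{app:dim}
We prove \eqref{qv} for $d_u>1$. The bound with the extra factor $d_u$ shows that $M$ is square integrable. By It\^o's representation theorem, $\rmd M_r=\langle H_r,\rmd B_r\rangle$ for a progressive process $H$ with $\E\int_0^t\|H_r\|^2\,\rmd r<\infty$. By Lebesgue's differentiation theorem, almost every $r$ satisfies
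\[
\delta^{-1}\int_r^{r+\delta}\E\|H_a-H_r\|^2\,\rmd a\to0\qquad\text{as }\delta\to0 .
\]
Fix such an $r$ and put $Z_\delta=\delta^{-1/2}(B_{r+\delta}-B_r)$. By It\^o's isometry, $\delta^{-1/2}(M_{r+\delta}-M_r)-\langle H_r,Z_\delta\rangle\to0$ in $L^2$. So \eqref{incr} gives
\[
\big(|\langle H_r,Z_\delta\rangle|-L_r\|Z_\delta\|\big)^+\to0\qquad\text{in probability}.
\]
But $Z_\delta$ is standard Gaussian and independent of $H_r$. The law of the left side thus does not depend on $\delta$, and the left side vanishes a.s. As $Z_\delta$ has full support, $\|H_r\|\le L_r$ a.s. This proves \eqref{qv}.

\subsection{Convergence in total variation}\label{app:tv}
Let $\TV$ denote the largest difference between the probabilities that two laws give to a set. We use the elementary bound
\begin{equation}\label{gausstv}
\TV\big(\mathcal N(x,aI),\mathcal N(y,aI)\big)\le\|x-y\|/\sqrt a .
\end{equation}

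\begin{proof}[Proof of Theorem \ref{thm:poly}, 4)]
By dominated convergence it suffices to consider a deterministic initial state $(x,u)$. Constants $C$ may depend on it.

\emph{The hidden process.} Start $u_r$ at a point $v$. Let $\tau$ be its exit time from the unit ball about $v$, and let $N(v)$ be one plus the supremum of $\|h\|$ on that ball. For $\delta\le1$,
\[
\Prob(\tau\le\delta)\le\E\|u_{\tau\wedge\delta}-v\|\le N(v)\delta+\sqrt{d_u\delta}.
\]
Until $\tau$ the process agrees with $v+B_r+\int_0^{r\wedge\tau}h(u_a)\,\rmd a$. By Girsanov's theorem, the law of the latter on $[0,\delta]$ has relative entropy at most $\frac12N(v)^2\delta$ with respect to Brownian motion from $v$. Pinsker's inequality, $2\TV^2\le\text{relative entropy}$, now gives
\[
\TV\big(P_\delta^v,\mathcal N(v,\delta I)\big)\le\eta_\delta(v):=1\wedge CN(v)\sqrt\delta .
\]
Couple $P_s^u$ and $\pi$ optimally for $\mathcal W_1$, and run both for a further time $\delta$. By \eqref{gausstv},
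\[
\TV(P_{s+1}^u,\pi)\le\TV(P_{s+\delta}^u,\pi)\le C_\gamma w(u)e^{-\gamma s}\delta^{-1/2}+\E^u\eta_\delta(u_s)+\langle\pi,\eta_\delta\rangle .
\]
Take $\delta=e^{-\gamma s}$. The right side tends to zero, because $N$ is locally bounded and $\sup_s\E^u\|u_s\|<\infty$. If $N(v)\le C(1+\|v\|)^m$ with $m\ge1$, then $\eta_\delta(v)\le C(1+\|v\|)\delta^{1/(2m)}$, and the right side is at most $Ce^{-\gamma s/(2m)}$.

\emph{The observable.} Let $t\ge2$ and $s=t/2$. Couple $(X_s,u_s)$ with $(X_s',u_s')\sim\nu$ so that $\Prob(u_s\ne u_s')=\TV(P_s^u,\pi)$. Drive both hidden processes by the same noise after time $s$, and define $A'$ from $u'$. Condition on the states at time $s$ and on this noise. On $\{u_s=u_s'\}$, the vectors $X_t$ and $X_t'$ are Gaussian with common covariance $\sigma^2\int_s^t(A'_{r,t})^2\,\rmd r\,I$, and their means differ by $A'_{s,t}(X_s-X_s')$. By \eqref{gausstv}, the distance between these conditional laws is at most $1\wedge Y$, where
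\[
Y=\sigma^{-1}\|X_s-X_s'\|\Big(\int_{t-1}^t(A'_{s,r})^{-2}\,\rmd r\Big)^{-1/2}.
\]
Fix $p\in(0,2]$ with $\rho(p)>0$, so that $1\wedge Y\le Y^{p/2}$. The Cauchy--Schwarz and Jensen inequalities give
\[
\big(\E Y^{p/2}\big)^2\le\sigma^{-p}\,\E\|X_s-X_s'\|^p\int_{t-1}^t\E(A'_{s,r})^p\,\rmd r\le Ce^{-\rho(p)t/2},
\]
where the last step uses part 2), \eqref{eqmom} and Lemma \ref{lem:decay}. The law of $(X_t,u_t)$ is therefore within $\TV(P_{t/2}^u,\pi)+Ce^{-\rho(p)t/4}$ of $\nu$. Both claims follow.
\end{proof}

\end{document}
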